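# INVARIANT FAMILIES IN THE MODULI OF BUNDLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** The r-torsion subgroup of the Jacobian of a curve acts on the moduli space of rank r bundles with fixed determinant. We show that the general member of any invariant, rationally connected family has the generic cohomology after a general twist. In the coprime case we also show that the universal bundle at a very general point of the curve is semistable over such a family. The results hold for every curve and every rank. They apply to the centers of the valuations which test K-stability, and they bound the log canonical threshold of the base ideal of the theta system.

## 1. Introduction

The extreme levels of the master space of [B-D-W] are moduli spaces of semistable bundles. Near the minimum, the vortex moduli space maps to the space of bundles, with fiber P H⁰(E) over a stable bundle E. For large degree these fibers have constant dimension. For small degree they jump. Raynaud [R] found bundles for which the jump persists after every twist by a line bundle of degree zero. This paper gives a birational condition on a family of bundles which rules out such behavior.

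*Throughout*, C is a smooth complex projective curve of genus g ≥ 2, with Jacobian J and principal polarization θ. We fix r ≥ 2 and a line bundle Λ of degree d. Let X be the moduli space of semistable bundles of rank r and determinant Λ. The group Γ = J[r] acts on X by tensor product.

The variety X is Fano, with canonical singularities. Its Picard group has an ample generator Θ, and −K_X = 2 gcd(r,d) Θ (see [D-N]).

**Definition 1.1.** A *regular family* is a smooth connected projective variety Y with an action of Γ and an equivariant rational map f : Y ⇢ X, such that Hom(Alb Y, J) = 0. For general y ∈ Y, we write E_y for the polystable bundle representing f(y).

An equivariant resolution of an invariant, rationally connected subvariety of X is a regular family. No assumption is made on its dimension.

**Theorem 1.2.** *Let Y be a regular family and y ∈ Y a general point. Fix an integer e and put χ = d + r(e+1−g).*

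*(i) If χ = 0, then H⁰(E_y ⊗ L) = 0 for general L ∈ Pic^e(C).*

*(ii) If χ ≠ 0, the set of L ∈ Pic^e(C) for which H⁰(E_y ⊗ L) and H¹(E_y ⊗ L) are both nonzero has codimension at least two.*

When r and d are coprime, X is smooth and there is a universal bundle U on X × C. We write U_x for its restriction to X × {x}.

**Theorem 1.3.** *Suppose gcd(r,d) = 1, and let Y be a regular family for which f is a morphism.*

*(i) Let γ be a Γ-invariant movable curve class on Y. Then f\*U_x is γ-semistable for very general x ∈ C.*

*(ii) If Q is a torsion-free quotient of f\*T_X and c₁(Q) is Γ-invariant, then c₁(Q) is pseudoeffective.*

The motivation is the existence problem for Kähler–Einstein metrics on X. A divisorial valuation is called *special* if it is the only log canonical place of some log canonical pair (X,Δ) with −(K_X+Δ) ample. K-polystability may be tested on Γ-invariant special valuations (see [Z] and [C-R], §1.1). Their centers give regular families, and we obtain the following.

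**Theorem 1.4.** *Let (X,Δ) be log canonical but not klt, with −(K_X+Δ) ample. Assume that Γ preserves the set of its log canonical centers, and let Z be the minimal one. For example, Z may be the center of an invariant special valuation. Then the conclusions of Theorem 1.2 hold at a general point of Z. Moreover:*

*(i) If Λ is trivial, the restriction H⁰(X,Θ) → H⁰(Z,Θ) is an isomorphism.*

*(ii) If gcd(r,d) = 1 and f : Y → Z is an equivariant resolution, then K_Y − f\*K_X is pseudoeffective.*

**Corollary 1.5.** *If Λ is trivial, the base ideal of |Θ| has log canonical threshold at least 2r. In particular, a sum of 2r general theta divisors is a log canonical anticanonical divisor on X.*

The closest earlier work is that of Cheltsov and Ross [C-R]. In rank two and odd degree they prove that invariant special centers contain Prym varieties, and they deduce K-stability for g ≥ 3. Their tool is the Lefschetz fixed point formula, which is not used here. The idea in §4 of taking the determinant of a destabilizing subsheaf comes from the study of the Poincaré bundle over X itself (cf. [B-B-N]). The complexes in §3 are the Fourier–Mukai transforms used in [R].

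These results fall short of the main goal. They constrain a possible destabilizing center in every rank and genus, but they do not prove that X is K-stable.

## 2. Preliminaries

### §2.1 Maps from a regular family

**Lemma 2.1.** *Let Y be a regular family. Every rational map from Y to Pic(C) or to Pic(J) is constant.*

*Proof.* The image lies in one component, which is a torsor under an abelian variety isomorphic to J. Since Y is smooth, the map extends to a morphism. Up to translation it factors through a homomorphism Alb Y → J, and this is zero by hypothesis. ∎

The bundles E_y need not form a family over Y. However, X is a geometric invariant theory quotient of an open subset of a Quot scheme. The polystable points of that subset form a constructible set which maps onto X. There is therefore an irreducible variety T, a dominant morphism t ↦ y(t) from T to Y, and a bundle on T × C whose fiber at t is E_{y(t)}.

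In characteristic zero, a morphism defined on T and constant on the fibers of T → Y descends to a rational map on Y. We shall apply Lemma 2.1 to maps obtained in this way.

### §2.2 Divisor classes on the Jacobian

Effective divisors on an abelian variety are nef. Conversely, a nef line bundle is algebraically equivalent to the pullback of an ample bundle from a quotient abelian variety. Hence every integral nef class is effective.

**Lemma 2.2.** *The class θ is not a sum of two nonzero integral nef classes.*

*Proof.* Otherwise θ would be the class of D₁ + D₂, with both summands effective and nonzero. Every effective divisor in a principal class is a translate of the theta divisor. The theta divisor of J is reduced, and it is irreducible because it is the image of Sym^{g−1}C. This is a contradiction. ∎

We also use the following theorem ([M], §23, Theorem 3). If a line bundle N on an abelian variety satisfies t_a\*N ≅ N for every r-torsion point a, then N is the r-th power of a line bundle.

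## 3. Cohomology of a general twist

Fix e, and let A = Pic^e(C). We identify A with J by a translation. Let P be the Poincaré bundle on C × A, normalized to be trivial on {x₀} × A, and let π : C × A → A be the projection.

The line bundles P_x on A are numerically trivial, and the map x ↦ P_x is not constant. The normalization gives

  (1 × t_a)\*P ≅ P ⊗ a  for a ∈ J,   (3.1)

where a on the right is pulled back from C.

For a bundle E of rank r on C, put

  H_E = π_\*(E ⊗ P),  Q_E = R¹π_\*(E ⊗ P).

Their ranks are the values of h⁰(E ⊗ L) and h¹(E ⊗ L) for general L. The support of Q_E is the set where h¹(E ⊗ L) ≠ 0. Grothendieck–Riemann–Roch gives

  c₁(Q_E) − c₁(H_E) = rθ.   (3.2)

**Lemma 3.1.** *(i) If H_E has positive rank, then −c₁(H_E) is nef and nonzero.*

*(ii) The class c₁(Q_E) is nef. It is zero only if the support of Q_E has codimension at least two.*

*Proof.* (i) Let h be the rank of H_E, and take L general in A. A nonzero section of E ⊗ L does not vanish at a general point of C. Hence, for general x₁, …, x_h, we can choose linear forms on the fibers E_{x_i} one after another, so that each lowers by one the dimension of the common kernel in H⁰(E ⊗ L).

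These forms define a map

  H_E → P_{x₁} ⊕ ⋯ ⊕ P_{x_h}

which is generically an isomorphism. Its determinant is a nonzero section of

  (det H_E)^{-1} ⊗ P_{x₁} ⊗ ⋯ ⊗ P_{x_h}.   (3.3)

Thus −c₁(H_E) is effective, and so it is nef.

If this class were zero, the bundle (3.3) would be numerically trivial with a nonzero section, and hence trivial. That would hold for general (x₁, …, x_h), which is impossible because P_x varies with x.

(ii) Relative duality gives

  Q_E^∨ ≅ π_\*(E^∨ ⊗ K_C ⊗ P^{-1}).

The argument of (i) applies to this sheaf. It shows that −c₁(Q_E^∨) is nef, and that it is nonzero when Q_E has positive rank.

Now c₁(Q_E) is the sum of −c₁(Q_E^∨) and the effective divisor defined by the torsion of Q_E. It is therefore nef. If it is zero, then Q_E has rank zero and its support contains no divisor. ∎

So far E has been arbitrary. The symmetry enters in the next statement.

**Proposition 3.2.** *Let Y be a regular family. For general y ∈ Y, the class c₁(H_{E_y}) is divisible by r in the Néron–Severi group of A.*

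*Proof.* Take T as in §2.1. The cohomology of the family twisted by P is computed, compatibly with base change, by a map of vector bundles V⁰ → V¹ on T × A.

Shrink T so that it is smooth and the cokernel of this map is flat over T. The image and the kernel are then flat as well, and the kernel restricts to H_{E_{y(t)}} on {t} × A. Its determinant defines a morphism

  T → Pic(A),  t ↦ det H_{E_{y(t)}}.

This morphism is constant on the fibers of T → Y. By Lemma 2.1, there is a single line bundle N such that det H_{E_y} ≅ N for general y.

Let a ∈ Γ. Equivariance gives E_{ay} ≅ E_y ⊗ a, and (3.1) then gives

  H_{E_{ay}} ≅ t_a\*H_{E_y}.

Choose y so that all its translates under Γ are general. Taking determinants, we find t_a\*N ≅ N for every a ∈ J[r]. The theorem quoted in §2.2 completes the proof. ∎

*Proof of Theorem 1.2.* Let E = E_y with y general, and suppose that H_E has positive rank. By Lemma 3.1(i) and Proposition 3.2,

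  −c₁(H_E) = rα,

where α is a nonzero integral nef class. By (3.2),

  c₁(Q_E) = r(θ − α),

so θ − α is nef by Lemma 3.1(ii). Lemma 2.2 forces α = θ. Hence c₁(Q_E) = 0, and Q_E is supported in codimension at least two.

If χ > 0, then H_E does have positive rank, and we have proved (ii) in this case.

If χ = 0, the sheaves H_E and Q_E have the same rank. We have just seen that this rank cannot be positive, which proves (i).

Finally, suppose χ < 0. The bundles E_y^∨ ⊗ K_C form a regular family if we let a ∈ Γ act on Y through a^{-1}. Serre duality reduces (ii) to the case χ > 0 for that family.

By semistability, one of the two cohomology groups vanishes for every L when |e| is large. Only finitely many e need be considered, so y can be chosen general for all of them at once. ∎

**Example 3.3.** The hypothesis on the Albanese variety cannot be omitted. By [R], for some s there is a semistable bundle F of rank s and trivial determinant with H⁰(F ⊗ L) ≠ 0 for every L of degree g−1. Its polystable representative has the same property.

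Put r = s+1 and consider the bundles

  (F ⊗ M) ⊕ M^{-s},  M ∈ J.

For a ∈ Γ we have a^{-s} = a. These bundles therefore define an equivariant map J → X, and Theorem 1.2(i) fails at every point of its image.

## 4. The universal bundle

In this section gcd(r,d) = 1, and f : Y → X is a morphism.

We use two facts about slopes with respect to a movable class γ, both found in [G-K-P]:

- A torsion-free sheaf has a unique maximal destabilizing subsheaf.
- In characteristic zero, the tensor product of two γ-semistable vector bundles is γ-semistable.

*Proof of Theorem 1.3.* (i) Put V = (f × 1)\*U. Let K be the function field of C, and let K̄ be an algebraic closure. Suppose that the restriction of V to Y_{K̄} is not γ-semistable.

Its maximal destabilizing subsheaf is unique, so it is defined over K. It therefore extends to a saturated subsheaf F ⊂ V on Y × C, of some rank ρ with 0 < ρ < r.

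For a ∈ Γ, the universal property gives

  (a × 1)\*V ≅ V ⊗ a ⊗ M_a,

where M_a is a line bundle on Y. Tensoring by a line bundle shifts all slopes equally, and γ is invariant. By uniqueness, this isomorphism carries (a × 1)\*F to F ⊗ a ⊗ M_a. Restricting to {y} × C for general y and taking determinants, we obtain

  det F_{ay} ≅ det F_y ⊗ a^ρ.

The map y ↦ det F_y is constant by Lemma 2.1. Hence a^ρ is trivial for every a ∈ J[r]. Since 0 < ρ < r, this is a contradiction.

Thus V is γ-semistable on the geometric generic fiber over C. All the varieties and bundles involved are defined over a countable algebraically closed field k₀. If x ∈ C is not defined over k₀, then a k₀-isomorphism K̄ ≅ ℂ identifies that fiber with f\*U_x. This proves (i).

(ii) Let γ be an invariant movable class. Choose distinct very general points x₁, …, x_m with m > 2g−2, and let D be their sum. Write ad U for the bundle of traceless endomorphisms, and p : X × C → X for the projection. Then T_X = R¹p_\* ad U.

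For stable E, the bundle ad E is semistable of degree zero, so H¹((ad E)(D)) = 0. The sequence

  0 → ad U → (ad U)(D) → (ad U)(D)|_D → 0

therefore gives a surjection

  ad U_{x₁} ⊕ ⋯ ⊕ ad U_{x_m} → T_X.

By (i) and the tensor product theorem, the left side pulls back to a γ-semistable bundle of degree zero on Y. The sheaf Q is a quotient of this bundle, so c₁(Q)·γ ≥ 0.

Now let γ be any movable class. Since c₁(Q) is invariant, its degree on γ equals its degree on the average of γ over Γ. So c₁(Q) is nonnegative on the whole movable cone. That cone is dual to the pseudoeffective cone by [B-D-P-P], and the result follows. ∎

## 5. Log canonical centers

Let (X,Δ) be log canonical but not klt, with −(K_X+Δ) ample. We need three standard facts.

(a) Any two log canonical centers meet, and their intersection is a union of such centers. Hence there is a unique minimal center Z (see [A], [F]).

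(b) The variety Z is of Fano type, by subadjunction [F-G]. Its resolutions are therefore rationally connected [Zh].

(c) If M is a line bundle with M − (K_X+Δ) ample, then H¹(X, I_Z ⊗ M) = 0 (see [A], [F]).

*Proof of Theorem 1.4.* By (a), Z is invariant. By (b), an equivariant resolution f : Y → Z is a regular family. So Theorem 1.2 applies.

(i) The restriction map is surjective by (c). For L ∈ Pic^{g−1}(C), the locus

  {E : H⁰(E ⊗ L) ≠ 0}

is the support of a divisor in |Θ|. By Theorem 1.2(i), this divisor does not contain Z when L is general. The kernel of restriction is therefore a proper subspace of H⁰(X,Θ). It is invariant under the projective action of Γ.

By [B-N-R], H⁰(X,Θ) is naturally dual to H⁰(Pic^{g−1}(C), rθ). The projective action of Γ on the latter space is the irreducible Heisenberg representation. Hence the kernel is zero.

(ii) Let Q be the quotient f\*T_X / T_Y modulo its torsion. Then

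  K_Y − f\*K_X = c₁(Q) + R,

where R is an effective divisor. The class c₁(Q) is invariant, so it is pseudoeffective by Theorem 1.3(ii). ∎

*Proof of Corollary 1.5.* Let 𝔟 be the base ideal of |Θ|, and suppose that c = lct(X; 𝔟) < 2r. Choose an integer N > c and general members D₁, …, D_N of |Θ|. Put

  Δ = (c/N)(D₁ + ⋯ + D_N).

On a log resolution of 𝔟, the moving parts of the D_i are general members of a free linear system. They appear in the pullback of Δ with coefficients less than one. Thus (X,Δ) is log canonical and has the same centers as (X, 𝔟^c).

These centers lie in the base locus, and Γ permutes them because 𝔟 is invariant. Moreover,

  −(K_X+Δ) ∼_ℚ (2r − c)Θ

is ample. By Theorem 1.4(i), no nonzero section of Θ vanishes on the minimal center. This contradicts the fact that it lies in the base locus. Hence c ≥ 2r.

The same log resolution now shows that (X, D₁ + ⋯ + D_{2r}) is log canonical for general D_i. ∎

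## 6. Concluding remarks

Theorem 1.3 is an invariant and birational substitute for nefness of the tangent bundle. It holds on every equivariant model of a special center, including centers contained in the locus of bundles with nonzero nilpotent Higgs fields. The method of [C-R], by contrast, needs a conormal space without such fields.

To prove K-stability, one must still compare the expected vanishing order of an invariant special valuation with its log discrepancy. Theorem 1.3 shows only that the invariant quotients of the normal sheaf have nonnegative slope. The comparison appears to require a positive lower bound for these slopes, and the arguments above do not supply one.
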